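\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[introthm]{Question}
\numberwithin{equation}{theorem}
\setlist[enumerate]{label=$(\roman*)$}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\NN}{\mathbf{N}}
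\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Freeness, big Cohen--Macaulay algebras, and solidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Hochster--Huneke and Andr\'e, a module-finite extension of a regular ring $A$ maps to a faithfully flat $A$-algebra. We show that it maps to an algebra that is \emph{free} as an $A$-module whenever $A$ is local, contains a field, or is finitely generated over $\ZZ$. There is no assumption of completeness or excellence, and none on the characteristic. More generally, for every prime $\fp$ of such a ring there is a nonzero $A/\fp$-algebra whose projective dimension is the height of $\fp$. Datta and Murayama showed that the standard big Cohen--Macaulay algebras over a non-complete domain $R$ often fail to be solid, that is, they admit no nonzero linear map to $R$. We prove that solid big Cohen--Macaulay algebras nevertheless exist over all domains essentially of finite type over one of the regular rings above or over an excellent Henselian local ring. For quasi-excellent domains containing $\QQ$, their existence is equivalent to excellence.
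\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the 1970s, Hochster reduced many of the homological conjectures to the existence of modules of maximal depth. For a module-finite extension $A\subseteq R$ of a regular local ring, the best such module would be free of finite rank over $A$. Hochster conjectured that one exists when $A$ is complete, but a counterexample was recently announced \cite{OAI26} (see also \cite{Ang26}). What is true, by the work of Hochster--Huneke \cite{HH92} and Andr\'e \cite{And18}, is that $R$ maps to a faithfully flat $A$-algebra.

When $A$ is complete, little is lost in passing from free to flat: Griffith showed that a big Cohen--Macaulay module can then be replaced by one that is free of countable rank over $A$ \cite{Gri76}. Without completeness the gap is much wider, because a faithfully flat algebra may have no nonzero linear functional at all.

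Datta and Murayama studied this gap in \cite{DM20}. In Hochster's terminology \cite{Hoc94}, an $R$-algebra $B$ is \emph{solid} when $\Hom_R(B,R)\ne0$. Over a complete local domain, all big Cohen--Macaulay algebras are solid. Datta and Murayama proved that the completion of a non-complete local domain is never solid, and that the absolute integral closure $R^+$ of an excellent regular ring need not be. They concluded that in mixed characteristic, none of the constructions of balanced big Cohen--Macaulay algebras known to them gives a solid algebra over a non-complete ring \cite[\S6]{DM20}.
\medskip

Our aim is to show that these failures are features of the constructions, and that much better algebras exist. The first main result replaces ``flat'' by ``free'' in the theorem of Hochster--Huneke and Andr\'e.

\begin{introthm}[see Theorem \ref{thm:free}]\label{intro:free}
Let $A$ be a regular ring that is local, or contains a field, or is finitely generated over $\ZZ$. Then every module-finite extension of $A$ maps to an $A$-algebra that is free of countably infinite rank as an $A$-module.
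\end{introthm}

\noindent We know of no earlier proof even for $A=\ZZ[x,y]$ or for its local rings. The rank cannot be made finite. In characteristic zero this is seen by applying the trace to a normal ring that is not Cohen--Macaulay, and in characteristic $p$ it is a theorem of Bhatt \cite{Bha14}.

Theorem \ref{intro:free} comes from the following statement. It says that if infinitely generated algebras are allowed, then every prime of a regular ring behaves like a perfect ideal.

\begin{introthm}[see Theorem \ref{thm:pd}]\label{intro:pd}
Let $Q$ be a regular domain as in Theorem \ref{intro:free}, and let $\fp\subseteq Q$ be a prime of height $h$. Then there is a nonzero countably generated $Q/\fp$-algebra $B$ with $\pd_QB=h$.
\end{introthm}

These algebras are automatically solid. Below, ``big Cohen--Macaulay'' is meant in the strongest sense, namely balanced at every prime ideal (Definition \ref{def:bcm}).

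\begin{introthm}[see Theorem \ref{thm:solid}]\label{intro:solid}
Let $R$ be a domain of arbitrary characteristic that is essentially of finite type over one of the following:
\begin{enumerate}
\item $\ZZ$, a regular local ring, or a regular ring containing a field;
\item an excellent Henselian local ring.
\end{enumerate}
Then $R$ has a solid big Cohen--Macaulay algebra.
\end{introthm}

\noindent This includes every domain that is a quotient of a regular local ring, excellent or not. It also includes all affinoid domains, although over suitable fields of characteristic $p$ no affinoid domain $R$ of positive dimension has $R^+$, or even $R^{1/p}$, solid \cite[\S5.4]{DM20}.
\medskip

Some hypothesis on $R$ is necessary, since a domain with a solid big Cohen--Macaulay algebra is universally catenary. For quasi-excellent $\QQ$-algebras this is the only obstruction, which gives a characterization of excellence by solidity.

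\begin{introthm}[see Theorem \ref{thm:char0}]\label{intro:char0}
A quasi-excellent domain $R$ containing $\QQ$ is excellent if and only if it has a solid big Cohen--Macaulay algebra $B$. If moreover $R$ has a dualizing complex, then $B$ can be chosen so that the image of evaluation at $1$,
\[
\Hom_R(B,\omega_R)\longrightarrow\omega_R,
\]
is the multiplier module of $R$.
\end{introthm}

\noindent For Gorenstein rings the image is the multiplier ideal. This is a characteristic zero counterpart, requiring no completeness, of Smith's description of the test ideal by means of $R^+$ \cite[App.\ A]{DM20}.
\medskip

The proofs combine three constructions. The first (\S\ref{sec:cosimplicial}) turns a cosimplicial algebra into an ordinary one while preserving the vanishing of higher $\Ext$ groups. By Grauert--Riemenschneider vanishing, it applies to the \v{C}ech complex of a resolution of singularities in characteristic zero. The second (\S\ref{subsec:twist}) twists a complete big Cohen--Macaulay algebra by a grading, so that it acquires many linear maps to the \emph{uncompleted} ring. The third (\S\ref{subsec:glue}) glues the first two over $\ZZ$. The obstruction to projectivity of the glued algebra is an $\Ext^1$ group. It vanishes because the mixed characteristic test module becomes the multiplier module once $p$ is inverted \cite{BMP+24}. Finally, unlike depth, a bound on projective dimension survives non-flat base change, and this lets us pass to general rings by Popescu's theorems (\S\ref{sec:main}).

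Several ingredients have a history. Roberts observed that a resolution gives a Cohen--Macaulay complex \cite{Rob80} (see also \cite{IMSW21}). Killing the cohomology of a cosimplicial ring by adjoining variables is familiar from the theory of affine stacks \cite{Toe06,MM25}; what we add is control of linear functionals. Factorizations of maps to big Cohen--Macaulay algebras through blowups are studied in \cite{Sch26}. Our base change argument is a form of generic perfection \cite{EN67}. We use the theorems of \cite{HH92,Bha20} on $R^+$, so we do not obtain a new proof that big Cohen--Macaulay algebras exist. The cases our methods leave open are listed in \S\ref{sec:questions}.

\section{Notation and preliminaries}

Rings and algebras are commutative and unital. Regular rings and local rings are Noetherian. Complexes are indexed cohomologically, and $\kappa(\fq)$ is the residue field at a prime $\fq$.

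\subsection{Big Cohen--Macaulay algebras and solidity}
If $B$ is a solid $R$-algebra, then precomposing a nonzero functional with a multiplication gives $\varphi\colon B\to R$ with $\varphi(1)\neq0$.

\begin{definition}\label{def:bcm}
Let $R$ be a Noetherian domain. An $R$-algebra $B$ is \emph{big Cohen--Macaulay} if, for every prime $\fq$, we have $B\otimes_R\kappa(\fq)\ne0$ and every system of parameters of $R_\fq$ is a regular sequence on $B_\fq$. A complex $K$ of $R$-modules has \emph{full depth} if $H^i_\fq(K_\fq)=0$ for all primes $\fq$ and all $i<\dim R_\fq$.
\end{definition}

A big Cohen--Macaulay algebra has full depth. For solid algebras the converse holds.

\begin{lemma}\label{lem:solid}
Let $B$ be a solid algebra over a Noetherian domain $R$.
\begin{enumerate}
\item We have $B\otimes_R\kappa(\fq)\neq0$ for every prime $\fq$.
\item If $B$ has full depth, then $R$ is universally catenary and $B$ is big Cohen--Macaulay.
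\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(R,\fm)$ is local of dimension $d$. Since $B$ maps onto a nonzero ideal, Nakayama's lemma gives $(i)$.

For $(ii)$, choose $\varphi\colon B\to R$ with $c=\varphi(1)\ne0$. Then $c$ kills $H^i_\fm(R)$ for $i<d$. By local duality, a minimal prime $P$ of $\widehat R$ with $\dim\widehat R/P=i$ lies in the support of the Matlis dual of $H^i_\fm(R)$. As $c$ is a nonzerodivisor on $\widehat R$, this forces $i=d$. Thus $\widehat R$ is equidimensional, and $R$ is universally catenary by \cite[Thm.\ 31.6]{Mat89}.

Let $x_1,\dots,x_d$ be a system of parameters such that $x_1,\dots,x_j$ is regular on $B$, and set $\overline B=B/(x_1,\dots,x_j)B$. If $x_{j+1}$ is a zerodivisor on $\overline B$, then some associated prime $\fq$ of $\overline B$ contains $x_1,\dots,x_{j+1}$. Since $R$ is a catenary domain, $\hgt\fq\ge j+1$. But full depth gives $H^i_\fq(\overline B_\fq)=0$ for $i<\hgt\fq-j$, in particular for $i=0$. This is a contradiction.
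\end{proof}

\subsection{Approximation}
We will reduce to finitely generated rings using the following results.

\begin{theorem}[Popescu]\label{thm:popescu}\leavevmode
\begin{enumerate}
\item A regular map of Noetherian rings is a filtered colimit of smooth maps. Consequently, over an excellent Henselian local ring, a solution in the completion of a finite system of polynomial equations can be approximated to any order by a solution in the ring \cite{Pop86,Swa98}.
\item A regular local ring is a filtered colimit of regular local rings essentially of finite type over $\ZZ$ \cite{Pop19}.
\end{enumerate}
\end{theorem}

\begin{definition}
A regular ring is \emph{approximable} if it is a filtered colimit of regular rings that are finitely generated over $\ZZ$. Equivalently, every map to it from a finitely generated ring factors through a finitely generated regular ring.
\end{definition}

\begin{example}\label{ex:approx}
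By Theorem \ref{thm:popescu} and the openness of the regular locus of a finitely generated ring, all the rings in Theorem \ref{intro:free} are approximable. So is every $Q$ for which $\ZZ\to Q$ is a regular map. Polynomial rings over approximable rings, and localizations of approximable rings, are approximable. An approximable domain is a filtered colimit of finitely generated regular \emph{domains}, as one sees by passing to a direct factor of each term.
\end{example}

We also need graded Noether normalization. It is classical over $\FF_p$; over $\ZZ$ see \cite[\S7]{BE19} and \cite{GLL15}.

\begin{theorem}\label{thm:noether}
Let $k=\ZZ$ or $\FF_p$, and let $S$ be a graded domain generated over $S_0=k$ by finitely many elements of degree one. Then $S$ is module-finite over a polynomial subring $k[y_1,\dots,y_r]$ with the $y_i$ homogeneous of positive degree.
\end{theorem}

\subsection{Absolute integral closures}
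The deep input in residue characteristic $p$ consists of the next two theorems.

\begin{theorem}\label{thm:plus}
Let $T$ be a complete local domain of residue characteristic $p>0$.
\begin{enumerate}
\item The $p$-adic completion of $T^+$ is a balanced big Cohen--Macaulay algebra. Hence it is flat over any regular local subring over which $T$ is module-finite \cite{HH92}, \cite[Cor.\ 5.17]{Bha20}.
\item Suppose $p\ne0$ in $T$. Let $Z\to\Spec T$ be proper and birational with $Z$ integral, and let $Z^+$ be the normalization of $Z$ in the fraction field of $T^+$. Then $T^+/p\to R\Gamma(Z^+,\cO_{Z^+}/p)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

\noindent Part $(ii)$ is obtained from \cite[Thm.\ 3.1]{Bha20} by passing to the limit over finite covers of $Z$.

The \emph{multiplier module} of an excellent domain containing $\QQ$ with a dualizing complex is the image of $H^0(Y,\omega_Y)$ in its canonical module, where $Y$ is a resolution of singularities.

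\begin{theorem}[{\cite[Thms.\ A and B]{BMP+24}}]\label{thm:testmodule}
Let $S$ be a normal domain, flat and of finite type over $\ZZ_{(p)}$, and let $T$ be its completion at a maximal ideal containing $p$. If $w\in\omega_S$ lies in the multiplier module of $S[1/p]$, then for $n\gg0$ the element $p^nw$ lies in the image of evaluation at $1$,
\[
\Hom_T(T^+,\omega_T)\longrightarrow\omega_T.
\]
\end{theorem}

\noindent To obtain this form of the result, take $\Delta=-K_X$ in the items ``Multiplier ideals'' and ``Unification'' of \cite[Thm.\ B]{BMP+24}. They give a submodule of $\omega_S$ that becomes the multiplier module after inverting $p$, and whose extension to $T$ pairs to zero with the kernel of $H^{\dim T}_\fm(T)\to H^{\dim T}_\fm(T^+)$. By Matlis duality, the annihilator in $\omega_T$ of that kernel is the image above.

\section{Cosimplicial algebras and solidity in characteristic zero}\label{sec:cosimplicial}

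Cosimplicial algebras with good homological properties are much easier to find than ordinary ones. In this section we show that the former can be traded for the latter, and we deduce Theorem \ref{intro:char0}.

\subsection{From cosimplicial algebras to algebras}
We identify a cosimplicial module with its normalized cochain complex by the Dold--Kan equivalence, and we view rings as constant cosimplicial rings. Tensor products and symmetric algebras are formed levelwise. By the Eilenberg--Zilber theorem, the levelwise tensor product is naturally homotopy equivalent to the tensor product of complexes. If $Y$ is a separated $R$-scheme with a finite affine open cover, its \emph{\v{C}ech algebra} is a cosimplicial $R$-algebra representing $R\Gamma(Y,\cO_Y)$.

\begin{theorem}\label{thm:straighten}
Let $R$ be a ring and $C$ a nonzero cosimplicial $R$-algebra. There is a nonzero $R$-algebra $B$ such that $R\to B$ factors through $R\to C$ in the derived category of $R$, and such that the following hold.
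\begin{enumerate}
\item Let $A\to R$ be a ring map and $M$ an $A$-module. If $\Ext^i_A(C,M)=0$ for all $i>0$, then $\Ext^i_A(B,M)=0$ for all $i>0$.
\item Let $W$ be a cosimplicial $C$-module with $H^i(W)=0$ for all $i>0$. For every $w\in H^0(W)$ there is an $R$-linear map $B\to H^0(W)$ sending $1$ to $w$.
\item If $R$ is a Noetherian domain and $C$ has full depth, then $B$ has full depth.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_i$ be the cosimplicial abelian group corresponding to $\ZZ[-i]$. For $i\geq1$, let $E_i$ correspond to the complex $\ZZ\xrightarrow{1}\ZZ$ in degrees $i-1$ and $i$. There is an exact sequence $0\to K_i\to E_i\to K_{i-1}\to0$ of levelwise free groups, and maps $K_i\to C$ correspond to normalized $i$-cocycles. Summing over all such cocycles of positive degree gives $K\subseteq E$ and a map $K\to C$. Set
\[
C'=C\otimes_{\Sym K}\Sym E.
\]
Then $H^i(C)\to H^i(C')$ is zero for $i>0$. Each level of $C'$ is a polynomial ring over the corresponding level of $C$. The filtration by degree starts with $C$ and has quotients $C\otimes_\ZZ\Sym^m(E/K)$.

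Let $D$ be the union of the sequence $C\subseteq C'\subseteq C''\subseteq\cdots$, and let $B=H^0(D)$. Then $B$ is a nonzero $R$-algebra and $B\to D$ is a quasi-isomorphism, which gives the factorization. Tensoring with a levelwise free group is exact, so the degree filtrations can be refined inductively. We obtain a well-ordered exhaustive filtration $(D_\alpha)$ of $D$ by cosimplicial $C$-submodules, continuous at limit ordinals, with
\[
D_0=C,\qquad D_{\alpha+1}/D_\alpha\simeq C\otimes_\ZZ F_\alpha,
\]
where each $F_\alpha$ is a levelwise free cosimplicial abelian group.

As a complex, $F_\alpha$ consists of free abelian groups in degrees $\geq0$. It is therefore a direct sum of two-term complexes of free groups, and it computes derived tensor products and derived Hom. Consequently,
\begin{equation}\label{eq:degree}
\Ext^i_\ZZ(F_\alpha,X)=0\quad\text{for $i>0$, whenever $H^j(X)=0$ for all $j>0$.}
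\end{equation}

$(i)$ Applying \eqref{eq:degree} to $X=\RHom_A(C,M)$ gives $\Ext^i_A(C\otimes F_\alpha,M)=0$ for $i>0$. Let $I$ be an injective resolution of $M$. The complexes $\Hom^\bullet_A(D_\alpha,I)$ form an inverse system that is continuous at limit ordinals. Its successive transition maps are surjective, and their kernels, like the initial term, are exact in positive degrees. Given a cocycle of positive degree in $\Hom^\bullet_A(D,I)$, we can thus choose compatible primitives for its restrictions to the $D_\alpha$ by transfinite induction. Hence it is a coboundary.

$(ii)$ The class $w$ defines a $C$-linear map $C\to W$. It suffices to extend this map to $D$, and for that it suffices to extend any $C$-linear map $D_\alpha\to W$ to $D_{\alpha+1}$. Equivalently, we must split the pushout extension
\[
0\longrightarrow W\longrightarrow W'\longrightarrow C\otimes F_\alpha\longrightarrow0.
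\]
Its pullback along $F_\alpha\to C\otimes F_\alpha$ is a degreewise split extension of complexes of abelian groups. Its class in $\Ext^1_\ZZ(F_\alpha,W)$ vanishes by \eqref{eq:degree}. The resulting lift $F_\alpha\to W'$ extends $C$-linearly to the required splitting.

$(iii)$ Full depth is preserved by tensoring with a complex of free abelian groups in degrees $\geq0$, by extensions, and by filtered unions.
\end{proof}

We record two elementary operations for use in \S\ref{subsec:glue}.

\begin{lemma}\label{lem:operations}
Let $R$ be a ring.
\begin{enumerate}
\item For maps $C_1\to D\leftarrow C_2$ of cosimplicial $R$-algebras, there is a cosimplicial $R$-algebra $C_1\times^h_DC_2$ with algebra maps
\[
C_1\times_DC_2\longrightarrow C_1\times^h_DC_2\longrightarrow C_1\times C_2,
\]
whose underlying complex is the homotopy fiber product.
\item If $R$ is countable, then a cosimplicial $R$-algebra $C$ with countable cohomology has a countable cosimplicial $R$-subalgebra whose inclusion is a quasi-isomorphism.
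\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $D^I$ be the tensor product of $D$ with the cosimplicial ring of $\ZZ$-valued functions on the simplicial set $\Delta^1$. Then $D\to D^I$ is a quasi-isomorphism, and restriction to the endpoints is a surjection $D^I\to D\times D$. Take $(C_1\times C_2)\times_{D\times D}D^I$.

$(ii)$ Begin with the subalgebra generated by representatives of all cohomology classes. Adjoin a primitive for each of its cocycles that is a coboundary in $C$. Repeat this countably often and take the union.
\end{proof}

\subsection{Excellent rings of characteristic zero}
We now apply Theorem \ref{thm:straighten} to a resolution of singularities.

\begin{theorem}\label{thm:char0}
Let $R$ be a quasi-excellent domain containing $\QQ$. Then $R$ is excellent if and only if it has a solid big Cohen--Macaulay algebra $B$. If moreover $R$ has a dualizing complex, then $B$ can be chosen so that the image of $\Hom_R(B,\omega_R)\to\omega_R$ is the multiplier module.
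\end{theorem}

\begin{proof}
If $B$ exists, then $R$ is universally catenary by Lemma \ref{lem:solid}, hence excellent.

Conversely, let $R$ be excellent. By \cite{Tem08} there is a nonzero ideal $I$ whose blowup $Y$ is regular. Let $C$ be a \v{C}ech algebra of $Y$. For each prime $\fq$, the ring $\widehat{R_\fq}$ is reduced and equidimensional, and the base change $Y'$ of $Y$ to this ring is a resolution. We have $H^i(Y',\omega_{Y'})=0$ for $i>0$ by Murayama's Grauert--Riemenschneider theorem \cite[Thm.\ B$(i)$]{Mur21}. By Grothendieck and local duality, this says that $C$ has full depth.

Let $B$ be given by Theorem \ref{thm:straighten}. It has full depth. For $n\gg0$, the \v{C}ech complex $W$ of $I^n\cO_Y$ has $H^0(W)=I^n$ and no higher cohomology. So $B$ is solid by Theorem \ref{thm:straighten}$(ii)$, and it is big Cohen--Macaulay by Lemma \ref{lem:solid}.

Finally, let $\omega_R^\bullet$ be a dualizing complex with lowest cohomology $\omega_R$ in degree zero. The \v{C}ech complex of $\omega_Y$ has no higher cohomology, again by \cite{Mur21}. By Theorem \ref{thm:straighten}$(ii)$, the image of $\Hom_R(B,\omega_R)\to\omega_R$ contains that of $H^0(Y,\omega_Y)$. The reverse inclusion holds because $R\to B$ factors through $C$, and $\Ext^0_R(C,\omega_R^\bullet)=H^0(Y,\omega_Y)$.
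\end{proof}

\section{Projective algebras over polynomial rings}

This section treats the case to which Theorems \ref{intro:free}--\ref{intro:solid} will be reduced.

\begin{theorem}\label{thm:graded}
Let $A=k[y_1,\dots,y_r]\subseteq S$ be as in Theorem \ref{thm:noether}. Then there is a nonzero $S$-algebra that is a countably generated projective $A$-module.
\end{theorem}

\noindent We prove this for $k=\FF_p$ in \S\ref{subsec:twist} and for $k=\ZZ$ in \S\ref{subsec:glue}. We may assume $S\ne k$.

\subsection{Twisting complete algebras}\label{subsec:twist}
An endomorphism of an $A$-module $L$ has \emph{finite rank} if it has the form $\sum_{i=1}^s\lambda_i(-)v_i$ with $\lambda_i\in\Hom_A(L,A)$ and $v_i\in L$. The module $L$ is \emph{locally projective} if every finite subset is fixed pointwise by an endomorphism of finite rank \cite{ZH76}. Projective modules are locally projective. The next lemma is a variant of standard facts from \cite{RG71,ZH76}.

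\begin{lemma}\label{lem:countable}
Let $L$ be an $A$-algebra that is locally projective as a module. Every countable subset of $L$ lies in a subalgebra that is a countably generated projective $A$-module.
\end{lemma}

\begin{proof}
Start with the countable subring generated by the subset. For each of its finite subsets, choose an endomorphism $\sum\lambda_i(-)v_i$ fixing it, and adjoin the $v_i$. Repeat countably often, and let $P$ be the $A$-span of the union. Then $P$ is a locally projective subalgebra with countably many module generators $u_1,u_2,\dots$.

Put $\epsilon_0=0$. Inductively, choose a finite rank endomorphism $\epsilon_n=\sum_i\lambda_{n,i}(-)v_{n,i}$ of $P$ that fixes $u_1,\dots,u_n$ and all $v_{m,i}$ with $m<n$. Let $\delta_n=\epsilon_n-\epsilon_{n-1}$. Each $u\in P$ is killed by almost all $\delta_n$, and
\[
u=\sum_n\epsilon_{n+1}\delta_n(u)=\sum_{n,i}\lambda_{n+1,i}(\delta_nu)\,v_{n+1,i}.
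\]
This is a dual basis, so $P$ is projective.
\end{proof}

\begin{construction}\label{constr:twist}
Given a ring map $\iota\colon G\to M$ with $G$ graded, its \emph{twist} is the ring map $G\to M[t^{\pm1}]$ sending a homogeneous element $g$ to $\iota(g)t^{\deg g}$.

Let $V=\FF_p$ or $\ZZ_p$. Let $A_V=V[y_1,\dots,y_r]$ be graded with $\deg y_i>0$, and let $\widehat A=V[[y_1,\dots,y_r]]$, with maximal ideal $\fm$. Each $a\in\widehat A$ is the convergent sum of its homogeneous components $a_n\in A_V$, where $a_n=0$ for $n<0$.

For an $\widehat A$-algebra $M$, we regard $M[t^{\pm1}]$ as an $A_V$-algebra through the twist, graded by powers of $t$. An $\widehat A$-linear map $\varphi\colon M\to\widehat A$ and an integer $b$ then define an $A_V$-linear map of degree $b$,
\begin{equation}\label{eq:functional}
\varphi_b\colon M[t^{\pm1}]\longrightarrow A_V,\qquad mt^n\longmapsto\varphi(m)_{n+b}.
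\end{equation}
\end{construction}

\noindent Thus, although $\widehat A$ is not solid over $A_V$ for its usual structure \cite[\S6.1]{DM20}, the twisted algebra $\widehat A[t^{\pm1}]$ is. In fact much more is true.

\begin{proposition}\label{prop:twist}
If $M$ is the $\fm$-adic completion of a flat $\widehat A$-algebra, then $M[t^{\pm1}]$ is a locally projective $A_V$-module.
\end{proposition}

\begin{proof}
Flat modules over the Artinian rings $\widehat A/\fm^n$ are free. Lifting a basis of $M/\fm M$ therefore identifies $M$ with the module of families $(m_j)_{j\in J}$ in $\widehat A$ that tend to zero.

Let $u=mt^n$ be homogeneous. Let $I\subseteq A_V$ be generated by all homogeneous components of all coordinates $m_j$ of $m$. Finitely many nonzero components $f_1,\dots,f_s$ generate $I$. By \eqref{eq:functional}, applied to the coordinate projections, $f_i=\lambda_i(u)$ for a functional $\lambda_i$ of degree $\deg f_i-n$.

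Ideals of $\widehat A$ are closed, so each $m_j$ is an $\widehat A$-linear combination of the $f_i$. By the Artin--Rees lemma the coefficients can be chosen to tend to zero. Thus $m=\sum_if_im'_i$ with $m_i'\in M$. Put $v_i=m'_it^{n-\deg f_i}$. Then $\sum_i\lambda_i(-)v_i$ has degree zero and fixes $u$.

Now let $u_1,\dots,u_l$ be homogeneous. By induction, some finite rank endomorphism $\epsilon$ of degree zero fixes $u_1,\dots,u_{l-1}$. Let $\epsilon'$ be one that fixes the homogeneous element $u_l-\epsilon(u_l)$. Then $\epsilon+\epsilon'\circ(1-\epsilon)$ fixes all the $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded} for $k=\FF_p$]
Since $S$ is a domain integral over $A$, there is an $A$-algebra map $S\to(\widehat A)^+$. By Theorem \ref{thm:plus}$(i)$, the ring $(\widehat A)^+$ is faithfully flat over $\widehat A$. Let $M\ne0$ be its $\fm$-adic completion. The twist $S\to M[t^{\pm1}]$ is an $A$-algebra map with countable image. Apply Proposition \ref{prop:twist} and Lemma \ref{lem:countable}.
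\end{proof}

\subsection{Gluing over the integers}\label{subsec:glue}
Over $\ZZ$, the twist handles one prime at a time and produces $\ZZ_p$-algebras, which are not solid over $A$. A resolution of the generic fiber handles all but finitely many primes at once. We glue the two as cosimplicial algebras.

\begin{proof}[Proof of Theorem \ref{thm:graded} for $k=\ZZ$]
It suffices to construct a nonzero cosimplicial $S$-algebra $C$ such that
\begin{equation}\label{eq:goal}
\Ext^i_A(C,F)=0\quad\text{for all $i>0$ and all free $A$-modules $F$.}\tag{$*$}
\end{equation}
Indeed, Theorem \ref{thm:straighten}$(i)$ then gives a nonzero $S$-algebra $B$ with the same property. The number $n=\pd_AB$ is finite, and the nonzero right exact functor $\Ext^n_A(B,-)$ cannot vanish on all free modules. So $n=0$, and Lemma \ref{lem:countable} gives countable generation.

\smallskip
\emph{Step 1: The generic fiber.}
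By Hironaka's theorem there is a projective birational map $Z\to\Proj S$ with $Z$ normal and integral and with $Z_\QQ$ smooth. Let $\mathcal L$ be the pullback of $\cO(1)$, and let $Y=\Spec_Z\bigoplus_{n\geq0}\mathcal L^n$. Then $Y\to\Spec S$ is proper and birational, $Y_\QQ$ is smooth, and the graded ring $S'=H^0(Y,\cO_Y)$ is the normalization of $S$.

Let $C_0$ be the \v{C}ech algebra of $Y$ for the preimage of a finite affine cover of $Z$. It is a countable, graded, cosimplicial $S'$-algebra, and it is a perfect complex over $A$. Put
\[
G^i=\Ext^i_A(C_0,A),\qquad\omega=\Hom_A(S',A).
\]
By duality, $G^i\otimes\QQ=H^i(Y_\QQ,\omega_{Y_\QQ})$. This vanishes for $i>0$ by the Grauert--Riemenschneider theorem. We may therefore fix an integer $N\geq2$ that kills $G^i$ for all $i>0$.

The restriction map $\rho\colon G^0\to\omega$ becomes injective over $\QQ$, with image the multiplier module $\cJ\subseteq\omega_\QQ$. The submodule $\cJ$ is graded, because $Y\to\Spec S'$ is $\mathbf G_m$-equivariant.

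\smallskip
\emph{Step 2: The primes dividing $N$.}
For $p\mid N$, let $A_p=A\otimes\ZZ_p$ and $\widehat A=\ZZ_p[[y_1,\dots,y_r]]$. Then $S'\otimes_A\widehat A$ is a finite product of complete normal local domains $T_j$, namely the completions of $S'$ at the primes over $(p,y_1,\dots,y_r)$. Let $H_p$ and $M_p$ be the $p$-adic and $\fm$-adic completions of $\prod_jT_j^+$. By Theorem \ref{thm:plus}$(i)$ and Proposition \ref{prop:twist}, the algebra $M_p[t^{\pm1}]$ is locally projective over $A_p$.

Let $Z_j$ be the closure of the generic fiber in $Y\times_{S'}\Spec T_j$. Form the \v{C}ech algebra of $\coprod_jZ_j^+$ for the cover pulled back from $Y$, and let $E_p$ be its levelwise $p$-adic completion. The rings being completed are $p$-torsion free, so Theorem \ref{thm:plus}$(ii)$ shows that $H_p\to E_p$ is a quasi-isomorphism.

Twisting $C_0\to E_p$, and twisting the structure maps from $S'$, gives maps of cosimplicial $S'$-algebras
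\[
C_0\longrightarrow\prod_{p\mid N}E_p[t^{\pm1}]\overset{\sim}{\longleftarrow}\prod_{p\mid N}H_p[t^{\pm1}]\longrightarrow\prod_{p\mid N}M_p[t^{\pm1}].
\]
Take the homotopy fiber product of the first two arrows and pass to a countable subalgebra, using Lemma \ref{lem:operations}. We get a countable cosimplicial $S'$-algebra $C_1$ with a quasi-isomorphism $C_1\to C_0$ and maps $C_1\to M_p[t^{\pm1}]$. By Lemma \ref{lem:countable}, the latter land in subalgebras $P_p\subseteq M_p[t^{\pm1}]$ that are projective over $A_p$. Put $P=\prod_{p\mid N}P_p$.

\smallskip
\emph{Step 3: The cokernel of the restriction map}
\[
r_p\colon\Hom_{A_p}(P_p,A_p)\longrightarrow\Ext^0_A(C_1,A_p)=G^0\otimes\ZZ_p
\]
\emph{is killed by a power of $p$.}

Let $w\colon S'\to A$ be a homogeneous element of $\omega\cap\cJ$, of degree $b$. We have $\omega_{T_j}=\Hom_{\widehat A}(T_j,\widehat A)$. By adjunction, Theorem \ref{thm:testmodule} says that some $p^nw$ extends to an $\widehat A$-linear map $\prod_jT_j^+\to\widehat A$. By continuity it extends further to $\varphi\colon M_p\to\widehat A$. For homogeneous $s\in S'$, the functional \eqref{eq:functional} satisfies
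\[
\varphi_b(st^{\deg s})=\bigl(p^nw(s)\bigr)_{\deg s+b}=p^nw(s).
\]
Thus $p^nw$ lies in the image of $(\rho\otimes\ZZ_p)\circ r_p$.

Now $\rho(G^0)$ is contained in the finitely generated graded module $\omega\cap\cJ$, and the kernel of $\rho\otimes\ZZ_p$ is killed by a power of $p$. The claim follows.

\smallskip
\emph{Step 4: Gluing.}
Define
\[
C=C_1[1/N]\times^h_{P[1/N]}P.
\]
This is a nonzero cosimplicial $S'$-algebra, and $C_1\to P$ factors as $C_1\to C\to P$. The first map becomes a quasi-isomorphism after inverting $N$, and $N$ acts invertibly on the cone of the second.

Let $F$ be a free $A$-module and $\widehat F$ its $N$-adic completion. Since $N$ acts invertibly on $\widehat F/F$, and since $\widehat F$ is $N$-adically complete, we obtain
\[
\RHom_A(C,\widehat F/F)\simeq\RHom_A(C_1,\widehat F/F),\qquad
\RHom_A(P,\widehat F)\simeq\RHom_A(C,\widehat F).
\]
These give a Mayer--Vietoris sequence
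\[
\cdots\to\Ext^i_A(C,F)\to\Ext^i_A(C_1,F)\oplus\Ext^i_A(P,\widehat F)\xrightarrow{\ \theta^i\ }\Ext^i_A(C_1,\widehat F)\to\cdots.
\]
Since $C_1$ is perfect and $\widehat F$ is flat over $A$, the two terms involving $C_1$ are $G^i\otimes_AF$ and $G^i\otimes_A\widehat F$. For $i>0$ they agree, because $NG^i=0$.

Next, $N$ is a nonzerodivisor on $P$, and $P/N^nP$ is projective over $A/N^nA$. Hence $\RHom_A(P,\widehat F)$ is the derived limit of the modules $\Hom_A(P/N^nP,F/N^nF)$, whose transition maps are surjective. It is therefore concentrated in degree zero. So $\theta^i$ is bijective for $i>0$.

It remains to show that $\theta^0$ is surjective. Write $\widehat F=\prod_{p\mid N}\widehat F_p$, where $\widehat F_p$ is the $p$-adic completion. For $\lambda\in\Hom_{A_p}(P_p,A_p)$ and $u\in\widehat F_p$, the map $\lambda(-)u$ in $\Hom_A(P,\widehat F)$ restricts to $r_p(\lambda)\otimes u$. By Step 3, the image of $\theta^0$ contains $N^n(G^0\otimes_A\widehat F)$ for some $n$. Since $G^0\otimes_AF$ surjects onto the quotient by this submodule, $\theta^0$ is surjective. This proves \eqref{eq:goal}.
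\end{proof}

\section{Free algebras and solid big Cohen--Macaulay algebras}\label{sec:main}

We now pass from graded rings to general ones. The maps involved are far from flat, so we keep track of projective dimension rather than depth.

\subsection{Algebras of minimal projective dimension}
Our goal in this subsection is the following.

\begin{theorem}\label{thm:pd}
Let $Q$ be an approximable regular domain and $\fp\subseteq Q$ a prime. Then there is a nonzero countably generated $Q/\fp$-algebra $B$ with $\pd_QB=\hgt\fp$.
\end{theorem}

For a prime $\fp$ of any regular domain $Q$, call a $Q/\fp$-algebra $B$ \emph{admissible for $(Q,\fp)$} if it is nonzero, it is countably generated, and $\pd_QB\le\hgt\fp$.

Such a $B$ has full depth over $Q/\fp$. Indeed, for $\fq\supseteq\fp$, a projective resolution shows that $H^i_\fq(B_\fq)=0$ for $i<\hgt\fq-\hgt\fp$. In particular $B$ is torsion free over $Q/\fp$. So $B_\fp$ is a nonzero $\kappa(\fp)$-vector space, and $\pd_QB=\hgt\fp$.

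\begin{proposition}\label{prop:basechange}
Let $\sigma\colon Q_0\to Q$ be a map of regular domains. Let $\fp_0\subseteq Q_0$ and $\fp\subseteq Q$ be primes with $\fp_0Q=\fp$ and $\hgt\fp_0\leq\hgt\fp$. Put $R_0=Q_0/\fp_0$ and $R=Q/\fp$, and let $B_0$ be admissible for $(Q_0,\fp_0)$.
\begin{enumerate}
\item The algebra $B=B_0\otimes_{Q_0}Q$ is admissible for $(Q,\fp)$.
\item There is an $R_0$-linear map $\varphi_0\colon B_0\to R_0$ such that $\varphi_0(1)$ has nonzero image in $R$.
\end{enumerate}
In particular, every admissible algebra is a solid big Cohen--Macaulay algebra.
\end{proposition}

\begin{proof}
Let $h=\hgt\fp$. Tensoring a projective resolution of $B_0$ with $Q$ gives a complex $X$ of projective $Q$-modules in degrees $[-h,0]$. Its cohomology is killed by $\fp_0Q=\fp$, so $X\simeq R\Gamma_\fp(X)$. Projective modules have no local cohomology with support in $\fp$ below degree $h$. Hence $X$ has no cohomology in negative degrees, which means that
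\begin{equation}\label{eq:torindep}
B_0\otimes^L_{Q_0}Q\simeq B\qquad\text{and}\qquad\pd_QB\le h.
\end{equation}

We next prove $(ii)$ under the assumption $B_\fp\ne0$. Choose $f_1,\dots,f_h\in\fp_0$ generating $\fp Q_\fp$. They are linearly independent in the cotangent space of $Q_0$ at $\sigma^{-1}(\fp)$, so $\hgt\fp_0=h$. Therefore
\[
\Ext^h_{Q_0}(B_0,Q_0)=\Hom_{R_0}(B_0,\omega_0),\qquad\text{where }\omega_0=\Ext^h_{Q_0}(R_0,Q_0).
\]
Let $K$ be the Koszul complex of $f=(f_1,\dots,f_h)$ over $Q_0$. The composite $K\to R_0\to B_0$ induces maps, natural in the $Q_0$-module $M$,
\[
e_M\colon\Ext^h_{Q_0}(B_0,M)\longrightarrow\Ext^h_{Q_0}(K,M)=M/(f)M.
\]

Put $\kappa=\kappa(\fp)$. By \eqref{eq:torindep}, the derived base change of $K\to B_0$ to $Q_\fp$ is the inclusion $\kappa\to B_\fp$, which splits. Hence $e_\kappa$ maps onto $\kappa$. The functor $\Ext^h_{Q_0}(B_0,-)$ is right exact, so a class with nonzero image under $e_\kappa$ lifts along a surjection from a free $Q_0$-module to $\kappa$. Projecting to a suitable coordinate, we get $\xi\in\Ext^h_{Q_0}(B_0,Q_0)$ such that $e_{Q_0}(\xi)$ has nonzero image in $\kappa$.

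The map $e_{Q_0}$ is evaluation at $1$ followed by the map $\omega_0\to Q_0/(f)$ induced by $K\to R_0$. So we may take for $\varphi_0$ the composite
\[
B_0\overset{\xi}{\longrightarrow}\omega_0\longrightarrow Q_0/(f)\longrightarrow R_0.
\]

The assumption $B_\fp\ne0$ holds when $\sigma$ is the identity. Thus $B_0$ is solid, and it is big Cohen--Macaulay by Lemma \ref{lem:solid}. In particular all its fibers over $R_0$ are nonzero. For general $\sigma$ it follows that $B_\fp=B_0\otimes_{R_0}\kappa\neq0$. This completes $(ii)$, and together with \eqref{eq:torindep} it proves $(i)$.
\end{proof}

The next lemma shows that admissibility does not depend on the presentation of the domain.

\begin{lemma}\label{lem:compare}
Let $R$ be a domain and $B$ an $R$-module. For $j=1,2$, let $Q_j\to R$ be a module-finite map from a regular domain of finite dimension, with kernel of height $h_j$. Then $\pd_{Q_1}B\leq h_1$ if and only if $\pd_{Q_2}B\le h_2$.
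\end{lemma}

\begin{proof}
The complex $\omega_j^\bullet=\RHom_{Q_j}(R,Q_j)[h_j]$ is a dualizing complex for $R$ with generic stalk in degree zero. For every set $J$,
\[
\Ext^{h_j+i}_{Q_j}\bigl(B,Q_j^{(J)}\bigr)=\Ext^i_R\bigl(B,(\omega_j^\bullet)^{(J)}\bigr).
\]
Since $Q_j$ has finite global dimension, $\pd_{Q_j}B\le h_j$ exactly when these groups vanish for all $J$ and all $i>0$. By uniqueness of dualizing complexes, $\omega_1^\bullet$ and $\omega_2^\bullet$ differ by an invertible module. So each is a direct summand of a finite sum of copies of the other.
\end{proof}

We also need to descend a prime ideal without increasing its height.

\begin{lemma}\label{lem:descend}
Let $Q=\colim_\lambda Q_\lambda$ be a regular domain that is a filtered colimit of Noetherian rings. Let $\fp\subseteq Q$ be a prime of height $h$, and let $g_1,\dots,g_m$ be elements of some $Q_\mu$ whose images generate $\fp$. Then for some $\lambda\geq\mu$ there is a prime $\fp_\lambda\subseteq Q_\lambda$ containing the $g_j$, with $\hgt\fp_\lambda\le h$ and $\fp_\lambda Q=\fp$.
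\end{lemma}

\begin{proof}
After reordering, $g_1,\dots,g_h$ generate $\fp Q_\fp$. For large $\lambda$ there is then an $s\in Q_\lambda$, with image outside $\fp$, such that $sg_j\in(g_1,\dots,g_h)Q_\lambda$ for all $j$. Let $\fp_\lambda$ be a minimal prime of $(g_1,\dots,g_m)Q_\lambda$ contained in the preimage of $\fp$. Then $\fp_\lambda Q=\fp$. Since $s\notin\fp_\lambda$, this prime is minimal over $(g_1,\dots,g_h)$, and so it has height at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
By Lemma \ref{lem:descend} and Proposition \ref{prop:basechange}, we may assume that $Q$ is finitely generated over $\ZZ$. Let $k$ be the image of $\ZZ$ in $R=Q/\fp$, and write $R=k[x_1,\dots,x_n]/\fa$. The homogenization $\widetilde\fa\subseteq k[X_0,\dots,X_n]$ is a prime of the same height as $\fa$.

Apply Theorems \ref{thm:noether} and \ref{thm:graded} to $S=k[X]/\widetilde\fa$. By Lemma \ref{lem:compare}, the resulting $S$-algebra is admissible for $(k[X],\widetilde\fa)$. By Proposition \ref{prop:basechange}, its base change along $X_0\mapsto1$, $X_i\mapsto x_i$ is admissible for $(k[x],\fa)$. By Lemma \ref{lem:compare} again, that algebra is admissible for $(Q,\fp)$.
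\end{proof}

\subsection{Finite extensions of regular rings}
In view of Example \ref{ex:approx}, the following result contains Theorem \ref{intro:free}.

\begin{theorem}\label{thm:free}
Let $A$ be an approximable regular ring and $A\subseteq R$ a module-finite extension. Then there is an $R$-algebra that is free of countably infinite rank over $A$.
\end{theorem}

\begin{proof}
Treating the direct factors of $A$ separately, we may assume that $A$ is a domain. Dividing $R$ by a prime lying over zero, we may assume that $R$ is a domain too. Write $R=Q/\fp$ with $Q=A[y_1,\dots,y_h]$, so that $\hgt\fp=h$. By Theorem \ref{thm:pd} there is an admissible algebra $B$ for $(Q,\fp)$.

Choose monic polynomials $f_i(y_i)\in\fp$ and put $G=Q/(f_1,\dots,f_h)$. Then $G$ is finite free over $A$, and $G\simeq\Hom_A(G,A)$ as a $G$-module. For every $A$-module $M$, the Koszul complex gives
\[
\RHom_Q(G,M\otimes_AQ)\simeq(M\otimes_AG)[-h]\simeq\RHom_A(G,M)[-h].
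\]
Hence $\Ext^i_A(B,M)\simeq\Ext_Q^{h+i}(B,M\otimes_AQ)=0$ for $i>0$. So $B$ is a nonzero countably generated projective $A$-module.

Write $1=\sum_i\lambda_i(1)v_i$ using a dual basis. The ideal $I$ generated by the $\lambda_i(1)$ satisfies $IB=B$, so $I=A$ by Lemma \ref{lem:solid}$(i)$. Thus $A$ is a direct summand of $B$. The polynomial ring $B[z]$ therefore satisfies
\[
B[z]\simeq B^{(\NN)}\simeq B^{(\NN)}\oplus A^{(\NN)}\simeq A^{(\NN)},
\]
where the last isomorphism is Eilenberg's swindle.
\end{proof}

\subsection{Solidity}
An excellent Henselian local ring does not come with a presentation as a quotient of a regular ring. Its completion does, but solidity does not formally descend from the completion. We get around this by approximating the map from a finitely generated ring along which the algebra is pulled back.

\begin{theorem}\label{thm:solid}
Let $R$ be a domain essentially of finite type over an approximable regular ring or over an excellent Henselian local ring. Then $R$ has a countably generated solid big Cohen--Macaulay algebra.
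\end{theorem}

\begin{proof}
In the first case $R=Q/\fp$ for an approximable regular domain $Q$. We conclude by Theorem \ref{thm:pd} and Proposition \ref{prop:basechange}.

Now let $(\Lambda,\fm)$ be an excellent Henselian local ring. The conclusion passes to localizations, so we may assume $R=\Lambda[x]/P$ with $x$ a finite set of variables. The formal fibers of $\Lambda$ are geometrically integral \cite[Thm.\ 18.9.1]{EGAIV4}. Hence the faithfully flat $R$-algebra $R'=R\otimes_\Lambda\widehat\Lambda$ is a domain.

Write $\widehat\Lambda=Q/I$, where $(Q,\fn)$ is a power series ring over a Cohen ring or over a field of characteristic zero. By Theorem \ref{thm:popescu}$(i)$, the ring $Q$ is a filtered colimit of domains smooth over $\ZZ$. We have $R'=Q[x]/\fp$, where $\fp$ is generated by $I$ and by lifts of generators $\overline g_j$ of $P$. Lemma \ref{lem:descend} provides the following data:
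\begin{itemize}
\item a domain $Q_0$ smooth over $\ZZ$ and a map $\sigma\colon Q_0\to Q$;
\item a prime $\fp_0\subseteq Q_0[x]$ with $\sigma(\fp_0)Q[x]=\fp$ and $\hgt\fp_0\le\hgt\fp$;
\item elements $a_i\in\fp_0\cap Q_0$ whose images generate $I$, and elements $g_j\in\fp_0$ mapping to the $\overline g_j$.
\end{itemize}

Consider the following conditions on a ring map $\tau$ from $Q_0$ to a $\Lambda$-algebra $\Lambda'$:
\[
\tau(a_i)=0,\qquad\tau(g_j)=\overline g_j,\qquad\tau(\fp_0)\subseteq P\Lambda'[x].
\]
They hold for the composite $Q_0\to Q\to\widehat\Lambda$. Once we bound the degrees of the polynomials that witness the last inclusion, they amount to a finite system of polynomial equations over $\Lambda$. Choose $n$ with $\fn^n\cap I\subseteq\fn I$. By Theorem \ref{thm:popescu}$(i)$, the conditions are satisfied by some $\tau\colon Q_0\to\Lambda$ that agrees with this composite modulo $\fm^n$.

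Together, $\sigma$ and $\tau$ define a map
\[
Q_0\longrightarrow Q/\fn^n\times_{Q/(\fn^n+I)}Q/I=Q/(\fn^n\cap I).
\]
It lifts to $\sigma'\colon Q_0\to Q$, because $Q_0$ is smooth and $Q$ is complete. We have $\sigma'(a_i)-\sigma(a_i)\in\fn^n\cap I\subseteq\fn I$, so the $\sigma'(a_i)$ generate $I$. The conditions on $\tau$ now give $\sigma'(\fp_0)Q[x]=\fp$.

Let $R_0=Q_0[x]/\fp_0$, and let $B_0$ be admissible for $(Q_0[x],\fp_0)$. The map $\tau$ induces $R_0\to R$, and we set $B=B_0\otimes_{R_0}R$. Apply Proposition \ref{prop:basechange} to $\sigma'\colon Q_0[x]\to Q[x]$. By part $(i)$, the algebra $B\otimes_RR'$ is big Cohen--Macaulay over $R'$. Localizing $R'$ at a minimal prime of $\fq R'$ for each prime $\fq$ of $R$, we see by faithful flatness that $B$ is big Cohen--Macaulay over $R$. By part $(ii)$, there is $\varphi_0\colon B_0\to R_0$ such that $\varphi_0(1)$ is nonzero in $R'$, hence in $R$. Its base change is a nonzero $R$-linear map $B\to R$.
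\end{proof}

\section{Some open questions}\label{sec:questions}

Theorem \ref{thm:char0} covers all excellent domains containing $\QQ$. In the other characteristics we need either a presentation over a regular ring or a Henselian base.

\begin{question}
Does every excellent local domain have a solid big Cohen--Macaulay algebra?
\end{question}

\noindent By Theorem \ref{thm:solid}, each component of the Henselization has one. Since Henselizations are themselves typically not solid \cite[\S6.1]{DM20}, this does not settle the question.

Theorem \ref{thm:solid} also applies to many non-excellent rings, so excellence cannot be the exact condition. The proof of Lemma \ref{lem:solid} suggests a candidate.

\begin{question}
Let $R$ be a local domain. Suppose that some nonzero $c\in R$ kills $H^i_\fq(R_\fq)$ for all primes $\fq$ and all $i<\dim R_\fq$. Does $R$ have a solid big Cohen--Macaulay algebra?
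\end{question}

\noindent The existence of such an element is necessary, so a positive answer would characterize the local domains with this property.

\end{document}
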